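\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\lang}{\mathcal{L}}
\newcommand{\nomi}{\mathbf{i}}
\newcommand{\nomj}{\mathbf{j}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Db}{\blacklozenge}
\newcommand{\E}{\mathsf{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Inverse correspondence and the scope of SQEMA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every modal formula on which the correspondence algorithm SQEMA succeeds is locally equivalent to an inductive formula of the same language, as conjectured by Conradie, Goranko and Vakarelov. The result holds for connectives of any arity. It remains true if the algorithm may rewrite its equations and eliminate variables in any sound way, provided that it introduces nominals only as SQEMA does. The proof works backwards, from the pure output of a run to a formula without residuals. It also shows that a modal formula which is locally equivalent to a Sahlqvist formula of tense logic is locally equivalent to an inductive formula without past modalities.
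\end{abstract}

\section{Introduction}

This paper belongs to the study of algorithmic correspondence, which seeks to replace syntactic descriptions of well-behaved modal axioms with calculi that compute their first order correspondents. Its subject is how much is gained by this replacement.

In \cite{GV}, Goranko and Vakarelov extended Sahlqvist's theorem to the \emph{inductive formulas}. Conradie, Goranko and Vakarelov then introduced SQEMA \cite{I,II}, an algorithm which eliminates propositional variables by residuation and Ackermann's lemma. SQEMA succeeds on the inductive formulas and on many others, and every formula on which it succeeds is canonical. It has been extended with substitutions \cite{III} and with semantic tests \cite{IV}, and it is the ancestor of the calculi in \cite{Schmidt} and of ALBA \cite{CP12,CP19}. That such an algorithm accepts more \emph{formulas} does not show that it reaches more \emph{frame conditions}. In the course of their work on SQEMA (cf.\ \cite{survey,I}), its authors conjectured that it does not:
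\begin{quote}
\emph{Every modal formula on which SQEMA succeeds is locally equivalent to an inductive formula.}
\end{quote}
We know of no proof in the literature. The closest results concern \emph{inverse} correspondence. Kracht \cite{Kracht} described the correspondents of Sahlqvist formulas, and Kikot \cite{Kikot} those of inductive formulas with unary modalities. Building on \cite{CoPan,DLE}, Palmigiano and Panettiere \cite{PP} did the same for arbitrary lattice expansions. These results start from a condition of a prescribed syntactic shape, and do not address arbitrary runs of an algorithm.

We prove the conjecture for all classical normal modal signatures (Theorem~\ref{thm:sqema}). In fact we prove it for a much stronger calculus, in which any sound rewriting or variable elimination is a single step, and the only constraint is a polarity condition on introducing nominals and splitting cases (Corollary~\ref{cor:reducible}). We also show that adding residuals and the global modality to the language brings no further modal formula into the inductive class, up to local equivalence (Theorem~\ref{thm:tense}).

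Our strategy rests on the central idea of \cite{PP}. There, a pure output is read as a very simple Sahlqvist inequality of the language with residuals. When this inequality is \emph{crypto-inductive}, its residuals are removed by applying Ackermann's lemma backwards. The outputs of our calculus need not have any such shape. The main new step is a preservation theorem (Theorem~\ref{thm:main}), which recovers the shape from two semantic properties that every output has.

\paragraph{Structure of the paper.}
Section~\ref{sec:informal} works through an example, and Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:reflective} introduces the stronger calculus and its invariant. Section~\ref{sec:inverse} proves the preservation theorem, which Section~\ref{sec:instances} applies to SQEMA and to tense logic. Section~\ref{sec:examples} shows that the hypotheses are needed, and Section~\ref{sec:conclusions} concludes.

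\section{Informal illustration of the procedure}
\label{sec:informal}

The formula
\[
\varphi := \big(p\wedge\Box(q\leftrightarrow\Diamond p)\wedge\Box(q\to\Box r)\big)\to\Diamond\Box r
\]
is not inductive. Write $\Db$ for the converse of $\Diamond$. Then $\varphi$ is false at the point named by the nominal $\nomi$ iff the following formulas are true everywhere:
\[
\nomi\to p,\qquad \Db\nomi\wedge\Diamond p\to q,\qquad \Db\nomi\wedge q\to\Diamond p,\qquad \Db(\Db\nomi\wedge q)\to r,\qquad \nomi\to\neg\Diamond\Box r .
\]
Substituting the minimal value $\Db\nomi\wedge\Diamond p$ for $q$ turns the third formula into a tautology. Then $p$ and $r$ can be eliminated in the same way, which leaves
\begin{equation}\label{eq:output}
\nomi\to\neg\Diamond\Box\,\Db(\Db\nomi\wedge\Diamond\nomi).
\end{equation}
Now go backwards. Introduce a variable $s$ as an upper bound for $\nomi$, and a variable $t$ as an upper bound for $\Db(\Db\nomi\wedge\Diamond s)$. By residuation, the second bound says $\nomi\to\Box(\Diamond s\to\Box t)$. So \eqref{eq:output} holds iff $s\wedge\Box(\Diamond s\to\Box t)\wedge\neg\Diamond\Box t$ is satisfiable at $\nomi$, and $\varphi$ is locally equivalent to the inductive formula
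\[
\big(s\wedge\Box(\Diamond s\to\Box t)\big)\to\Diamond\Box t .
\]

This worked because from each $\Db$ in \eqref{eq:output} a path through conjunctions and further $\Db$'s leads to a nominal. Such terms are called \emph{safe}. Once arbitrary rewriting is allowed, an output may contain unsafe terms, converse boxes, and nominals of both polarities. Two properties survive. Solutions of the output lift along surjective two-way bounded morphisms, and the existence of a solution depends only on the subframe generated by $\nomi$. We will show that an output with these properties can always be replaced with a safe one.

\section{Preliminaries}
\label{sec:prelim}

We use standard facts on modal logic, compactness and $\omega$-saturated structures, for which see \cite{BRV}.

\subsection{Languages and frames}

Fix a finite set of operator symbols $f$, each with an arity $n_f\geq0$. Finiteness is no restriction, since a formula contains finitely many symbols. We write $n$ for $n_f$ when $f$ is clear. The language $\lang$ has propositional variables, $\top$, $\bot$, the Boolean connectives, and an $n$-ary diamond $\dia f$ for each $f$. Every diamond has a dual box, such as $[f](\varphi_1,\dots,\varphi_n):=\neg\dia f(\neg\varphi_1,\dots,\neg\varphi_n)$.

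A \emph{frame} $F$ is a nonempty set $W$ with relations $R_f\subseteq W^{n+1}$. The \emph{source} of a tuple $(v_0,\dots,v_n)$ is $v_0$, and $R_f[v_0]:=\{(v_1,\dots,v_n): R_f(v_0,\dots,v_n)\}$. The formula $\dia f(\varphi_1,\dots,\varphi_n)$ is true at $v_0$ iff $R_f[v_0]$ contains a tuple in which each $v_l$ satisfies $\varphi_l$.

The language $\lang^*$ adds the global diamond $\E$, interpreted by $W\times W$, and diamonds $\dia{f^k}$ for $1\leq k\leq n$, interpreted by $R_f$ with coordinates $0$ and $k$ interchanged. We put $\dia{f^0}:=\dia f$. Up to negations and the order of arguments, $\lang^*$ contains the residuals of all its modalities. The language $\lang^+$ adds nominals to $\lang^*$. A \emph{valuation} $V$ sends variables to subsets of $W$, and an \emph{assignment} $a$ sends nominals to points. A formula is \emph{pure} if it has no variables.

An $\lang^*$-formula is \emph{valid at} $w$ if it is true at $w$ under all valuations. Two formulas are \emph{locally equivalent} if they are valid at the same points of all frames. A \emph{local correspondent} of $\varphi$ is a first order formula $\pi(x)$ which defines these points in every frame.

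A \emph{generated subframe} is a substructure which contains all entries of a tuple of $R_f$ whenever it contains the source. A property of points is \emph{invariant} if, whenever $G$ is a generated subframe of $F$ and $w\in G$, it holds of $w$ in $G$ iff it holds of $w$ in $F$. Validity of an $\lang$-formula at a point is invariant.

\begin{definition}
Let $F,F'$ be frames, $Z\subseteq W\times W'$, and $Z[v]:=\{u: vZu\}$. The relation $Z$ satisfies \emph{$k$-forth} if, for each $f$ with $n_f\geq k$, whenever $R_f(v_0,\dots,v_n)$ and $v_kZu$, there is a tuple $(u_0,\dots,u_n)\in R'_f$ with $u_k=u$ and $v_lZu_l$ for all $l$. It satisfies \emph{$k$-back} if its converse satisfies $k$-forth. It is a \emph{full bisimulation} if it has domain $W$ and range $W'$ and satisfies both conditions for all $k\geq0$. A \emph{cover} is a map $h:F\to F'$ whose graph is a full bisimulation.
\end{definition}

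By the usual induction, if points related by a full bisimulation always agree on the variables and nominals of an $\lang^+$-formula, then they agree on that formula.

\begin{lemma}\label{lem:negative}
Let $h:F\to F'$ be a cover, $a$ an assignment in $F$, and $V'$ a valuation on $F'$. Suppose that nominals occur only negatively in $\gamma\in\lang^+$. If $\gamma$ is true at $h(v)$ in $(F',V',h\circ a)$, then it is true at $v$ in $(F,h^{-1}V',a)$.
\end{lemma}
\begin{proof}
Treat each nominal $\nomj$ as a variable, with value $h^{-1}(h(a(\nomj)))$ in $F$. Then $\gamma$ is true at $v$ by bisimulation invariance. It stays true when these values are shrunk to $\{a(\nomj)\}$.
\end{proof}

\subsection{Inductive formulas}

The next definition applies both to $\lang$ and to $\lang^*$.

\begin{definition}[cf.\ \cite{GV,I}]
A formula is \emph{positive} if it is built from variables, $\top$ and $\bot$ by $\wedge$, $\vee$, diamonds and boxes. \emph{Box-forms} are generated by
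\[
B ::= \#\ \mid\ A\to B\ \mid\ [g](\neg A_1,\dots,B,\dots,\neg A_n),
\]
where $\#$ is a placeholder, $[g]$ is a box of the language, and $A$ and the $A_l$ are positive. A \emph{box-formula} $B(p)$ results from putting a variable $p$ for $\#$.

Let $\delta$ be built from box-formulas and negations of positive formulas by $\wedge$, $\vee$ and diamonds. Then $\neg\delta$ is \emph{inductive} if the variables can be strictly ordered so that, for each of these box-formulas $B(p)$, all variables of $B(\#)$ precede $p$.
\end{definition}

For unary modalities these are the monadic inductive formulas of \cite{I}, with the negation pulled to the front. In general they are, up to logical equivalence, the finite conjunctions of the polyadic inductive formulas of \cite{GV}.

\subsection{The algorithm SQEMA}
\label{ssec:sqema}

On input $\varphi\in\lang$, SQEMA \cite{I,II} rewrites $\neg\varphi$ as an equivalent disjunction of $\lang$-formulas $\alpha$, and processes each set $\{\nomi\to\alpha\}$ separately. The members of these sets, called \emph{equations}, are $\lang^+$-formulas read as true at all points. The rules are of five kinds.
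\begin{enumerate}
\item \emph{Boolean rules} split $\alpha\to\beta\wedge\gamma$ in two, pass between $\alpha\to\beta\vee\gamma$ and $\alpha\wedge\neg\beta\to\gamma$, rearrange conjunctions and disjunctions, move negations, and remove constants and complementary pairs.
\item \emph{Residuation rules} pass between $\alpha\to\Box\beta$ and $\Db\alpha\to\beta$, and likewise in each coordinate of a polyadic box.
\item The \emph{diamond rule} replaces $\nomj\to\dia f(\gamma_1,\dots,\gamma_n)$ with the equations $\nomj_l\to\gamma_l$ and the \emph{link equation} $\nomj\to\dia f(\nomj_1,\dots,\nomj_n)$, for distinct new nominals $\nomj_l$. Link equations have no variables and are not processed further.
\item The \emph{Ackermann rule} replaces $\{\alpha_1\to p,\dots,\alpha_m\to p\}\cup\Sigma$ with $\Sigma[\bigvee_l\alpha_l/p]$, if $p$ does not occur in the $\alpha_l$ and occurs only negatively in $\Sigma$. A variable which occurs only positively or only negatively is replaced with $\top$ or $\bot$, respectively.
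\item \emph{Polarity switching} substitutes $\neg p$ for $p$.
\end{enumerate}
SQEMA \emph{succeeds} if it makes all the sets pure. All we use about rules of the first two kinds is that they preserve global truth in both directions, and preserve the polarity of each surviving occurrence of a nominal. The fourth kind is justified by \emph{Ackermann's lemma}: the new set holds under $V$ iff the old one holds under some valuation which differs from $V$ at most on $p$.

\section{Outputs of runs as reflective systems}
\label{sec:reflective}

In this section we define a calculus which contains SQEMA, and isolate a semantic property of everything it derives.

\subsection{A calculus with unrestricted elimination}

\begin{definition}
A \emph{diagram} $\Gamma$ consists of finitely many nominals and finitely many \emph{links} $R_f(\nomj_0,\dots,\nomj_n)$ between them. It is obtained from the single nominal $\nomi$ by steps of two sorts:
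\begin{itemize}
\item add a new nominal;
\item add a link in which one entry $\nomj_k$ is old and the others are distinct new nominals.
\end{itemize}
A step of the second sort with $k=0$ is \emph{forward}. A diagram built by forward steps alone is a \emph{tree}. The \emph{trunk} of $\Gamma$ is the tree obtained from $\nomi$ by performing just those forward steps whose old nominal is already in the trunk.
\end{definition}

Note that every link outside the trunk has its source outside the trunk.

\begin{definition}
A \emph{system} is a pair $S=(\Gamma,\Sigma)$, where $\Gamma$ is a diagram and $\Sigma$ is a finite set of $\lang^+$-formulas whose nominals belong to $\Gamma$. We write $F,V,a\models\Sigma$ if all members of $\Sigma$ are true at all points. A \emph{solution of $S$ at $w$} is an assignment $a$ which satisfies the links of $\Gamma$, has $a(\nomi)=w$, and has $F,V,a\models\Sigma$ for some $V$.

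The system is \emph{reflective} if, for every cover $h:F\to F'$, every assignment $a$ in $F$ satisfying $\Gamma$, and every valuation $V'$ on $F'$,
\[
F',V',h\circ a\models\Sigma\quad\text{implies}\quad F,h^{-1}V',a\models\Sigma .
\]
It is \emph{pure} if $\Sigma$ is. In that case the standard translation gives a first order formula $S(x)$ which says that $S$ has a solution at $x$.
\end{definition}

\begin{definition}\label{def:calculus}
The following rules apply to a system $(\Gamma,\Sigma)$.
\begin{description}
\item[Elimination.] Choose a possibly empty list $\overline p$ of variables. Replace $\Sigma$ with any $\Sigma'$ such that, for all $F$, $V$ and all $a$ satisfying $\Gamma$, we have $F,V,a\models\Sigma'$ iff $F,U,a\models\Sigma$ for some $U$ which differs from $V$ at most on $\overline p$. When $\overline p$ is empty we speak of \emph{rewriting}.
\item[Substitution.] Substitute $\lang^*$-formulas for variables in $\Sigma$, provided that the solutions remain the same in every frame.
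\item[Splitting.] If $\Sigma$ contains $\nomj\to\gamma_1\vee\gamma_2$, pass to the two systems $(\Gamma,\Sigma\cup\{\nomj\to\gamma_l\})$.
\item[Naming.] If $\Sigma$ contains $\nomj\to\dia{f^k}(\gamma_1,\dots,\gamma_n)$, add distinct new nominals $\nomj_1,\dots,\nomj_n$, the link which expresses $\nomj\to\dia{f^k}(\nomj_1,\dots,\nomj_n)$, and the equations $\nomj_l\to\gamma_l$. For $\nomj\to\E\gamma_1$ do the same, without a link.
\end{description}
In Splitting and Naming, nominals must occur only negatively in the $\gamma_l$. A formula $\varphi\in\lang^*$ is \emph{reducible} if finitely many steps lead from the system with the single nominal $\nomi$, no links, and the equation $\nomi\to\neg\varphi$ to a family of pure systems.
\end{definition}

Elimination is deliberately semantic. It covers Ackermann's lemma, and any other method whose result can be written in $\lang^+$ with the nominals at hand.

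\begin{prop}\label{prop:invariant}
If $\varphi$ reduces to the pure systems $S_1,\dots,S_m$, then these are reflective, and $\neg(S_1(x)\vee\dots\vee S_m(x))$ is a local correspondent of $\varphi$.
\end{prop}
\begin{proof}
The initial system has a solution at $w$ iff $\varphi$ is not valid at $w$. For each rule, the premise has a solution at $w$ iff some conclusion has one. This gives the second claim.

The initial system is reflective by Lemma~\ref{lem:negative}. Splitting and Naming add only links, and equations in which nominals are negative. So they preserve reflectivity by the same lemma. For the other two rules, let $h,a,V'$ be as in the definition of reflectivity, and note that $h\circ a$ satisfies $\Gamma$.

For Elimination, suppose $F',V',h\circ a\models\Sigma'$. Choose $U'$, differing from $V'$ at most on $\overline p$, with $F',U',h\circ a\models\Sigma$. Then $F,h^{-1}U',a\models\Sigma$. As $h^{-1}U'$ differs from $h^{-1}V'$ at most on $\overline p$, we get $F,h^{-1}V',a\models\Sigma'$.

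For a substitution $s$, let $V_s(p)$ be the truth set of $s(p)$ under $V$. Then $s(\Sigma)$ holds under $V$ iff $\Sigma$ holds under $V_s$. Since each $s(p)$ is in $\lang^*$, bisimulation invariance gives $h^{-1}(V'_s)=(h^{-1}V')_s$. Hence reflectivity passes from $\Sigma$ to $s(\Sigma)$.
\end{proof}

The next lemma is the usual minimal valuation argument (cf.\ \cite{GV,I}).

\begin{lemma}\label{lem:indreducible}
Every inductive $\lang^*$-formula is reducible. An inductive $\lang$-formula reduces to systems whose diagrams are trees.
\end{lemma}
\begin{proof}
Let the formula be $\neg\delta$. Rewriting, Splitting and Naming decompose $\nomi\to\delta$ into systems whose equations have the forms $\nomj\to B(p)$ and $\nomj\to\neg A$, with $A$ positive. If $\delta\in\lang$, only forward steps are used. By residuation, $\nomj\to B(p)$ can be rewritten as $\alpha\to p$, where the variables of $\alpha$ occur positively and precede $p$. Take a minimal variable $p$. Its lower bounds $\alpha$ are pure, and all other equations are negative in $p$. So Ackermann's lemma eliminates $p$, and the remaining equations keep their form. Repeat.
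\end{proof}

\subsection{Transfer of solutions}

For pure systems, reflectivity extends from maps to certain relations.

\begin{lemma}\label{lem:transfer}
Let $S=(\Gamma,\Sigma)$ be pure and reflective, and let $Z$ be a full bisimulation between $F$ and $F'$. Let $b$ be a solution of $S$ in $F'$, and let $a$ satisfy $\Gamma$ in $F$. If $Z[a(\nomj)]=\{b(\nomj)\}$ for all nominals $\nomj$ of $\Gamma$, then $a$ is a solution of $S$.
\end{lemma}
\begin{proof}
Make $Z$ into a frame, in which a tuple of pairs belongs to the relation for $f$ iff both of its projections do. The forth conditions make the projection onto $F$ a cover, and the back conditions do the same for the projection onto $F'$. The assignment $c(\nomj):=(a(\nomj),b(\nomj))$ satisfies $\Gamma$. By reflectivity along the second projection, $\Sigma$ holds in $Z$ under $c$. By hypothesis, $c(\nomj)$ is the only pair with first component $a(\nomj)$. So the first projection respects nominals, and $\Sigma$ holds in $F$ under $a$.
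\end{proof}

\section{Inverse correspondence for reflective systems}
\label{sec:inverse}

We proceed in two steps. Section~\ref{ssec:safe} turns systems of a special shape into inductive $\lang$-formulas. Section~\ref{ssec:preservation} shows that this shape can always be reached.

\subsection{Safe systems}
\label{ssec:safe}

The following is a polyadic version of Kikot's safe expressions \cite{Kikot}.

\begin{definition}
\emph{Safe terms} $\sigma$ and \emph{safe-positive formulas} $\gamma$ are the pure formulas generated by
\begin{align*}
\sigma &::= \nomj\ \mid\ \dia{f^k}(\gamma_1,\dots,\gamma_{k-1},\ \sigma\wedge\gamma_k,\ \gamma_{k+1},\dots,\gamma_n)\qquad(1\leq k\leq n),\\
\gamma &::= \sigma\ \mid\ \top\ \mid\ \bot\ \mid\ \gamma\wedge\gamma\ \mid\ \gamma\vee\gamma\ \mid\ \dia f(\gamma_1,\dots,\gamma_n)\ \mid\ [f](\gamma_1,\dots,\gamma_n).
\end{align*}
A system $(\Gamma,\Sigma)$ is \emph{safe} if $\Gamma$ is a tree and $\Sigma$ consists of one equation $\nomj\to\neg\gamma_\nomj$ for each nominal $\nomj$ of $\Gamma$, with $\gamma_\nomj$ safe-positive.
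\end{definition}

Safe systems play the part of the crypto-inductive inequalities of \cite{PP}. The next proof is the extraction procedure of that paper, in the local form that we need. For unary modalities the statement also follows from \cite{Kikot}.

\begin{prop}\label{prop:extraction}
From a safe system $C$ one can compute an inductive $\lang$-formula $\neg\delta_C$ with local correspondent $\neg C(x)$. In particular, $C(x)$ is invariant.
\end{prop}
\begin{proof}
Take a variable $p_\sigma$ for each safe subterm $\sigma$ of the formulas $\gamma_\nomj$. Let $\gamma^\flat$ result from $\gamma$ by replacing each maximal safe subterm $\sigma$ with $p_\sigma$. It is a positive $\lang$-formula.

For each $\sigma$ we define a nominal $r(\sigma)$, a box-form $B_\sigma$ and, given a frame with an assignment $a$ and a valuation $V$, a set $M_\sigma(V)$. For a nominal, put $r(\nomj):=\nomj$, $B_\nomj:=\#$ and $M_\nomj(V):=\{a(\nomj)\}$. For $\sigma=\dia{f^k}(\gamma_1,\dots,\rho\wedge\gamma_k,\dots,\gamma_n)$, put $r(\sigma):=r(\rho)$ and
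\[
B_\sigma(\#):=B_\rho\big(\gamma_k^\flat\to[f](\neg\gamma_1^\flat,\dots,\#,\dots,\neg\gamma_n^\flat)\big),
\]
with $\#$ in place $k$. Let $M_\sigma(V)$ consist of the entries $v_k$ of those $(v_0,\dots,v_n)\in R_f$ in which $v_0$ belongs to $M_\rho(V)$ and satisfies $\gamma_k^\flat$, and $v_l$ satisfies $\gamma_l^\flat$ for $l\neq0,k$. By induction on $\sigma$, for every $\psi$,
\begin{equation}\label{eq:adjunction}
B_\sigma(\psi)\text{ is true at }a(r(\sigma))\quad\text{iff}\quad\psi\text{ is true throughout }M_\sigma(V).
\end{equation}
Both $B_\sigma(\#)$ and $M_\sigma(V)$ involve only the variables of proper subterms of $\sigma$, and $M_\sigma(V)$ is monotone in their values. Let $V_a(p_\sigma)$ be the truth set of $\sigma$ under $a$. Under $V_a$, each $\gamma^\flat$ has the same truth set as $\gamma$, and $M_\sigma(V_a)=V_a(p_\sigma)$.

Working from the leaves of the tree $\Gamma$ to its root, define
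\[
\delta_\nomj:=\neg\gamma_\nomj^\flat\ \wedge\bigwedge_{r(\sigma)=\nomj}B_\sigma(p_\sigma)\ \wedge\bigwedge_{R_f(\nomj,\nomj_1,\dots,\nomj_n)\in\Gamma}\dia f(\delta_{\nomj_1},\dots,\delta_{\nomj_n}),
\]
and put $\delta_C:=\delta_\nomi$. Then $\neg\delta_C$ is inductive with respect to the subterm order.

If $a$ is a solution at $w$, then by \eqref{eq:adjunction} each $\delta_\nomj$ is true at $a(\nomj)$ under $V_a$. So $\delta_C$ is satisfiable at $w$.

Conversely, let $\delta_C$ be true at $w$ under $V$. Choosing witnesses for the diamonds gives an assignment $a$ which satisfies $\Gamma$, has $a(\nomi)=w$, and makes each $\delta_\nomj$ true at $a(\nomj)$. By induction on $\sigma$, using monotonicity and \eqref{eq:adjunction},
\[
V_a(p_\sigma)=M_\sigma(V_a)\subseteq M_\sigma(V)\subseteq V(p_\sigma).
\]
The positive formula $\gamma_\nomj^\flat$ is false at $a(\nomj)$ under $V$, hence also under $V_a$. Thus $\gamma_\nomj$ is false at $a(\nomj)$, and $a$ is a solution.
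\end{proof}

\subsection{From reflective systems to safe systems}
\label{ssec:preservation}

Safe-positive formulas yield all the conditions on a full bisimulation except surjectivity and $k$-back for $k\geq1$. The proof follows the saturation argument for directed simulations in \cite{KdR}.

\begin{lemma}\label{lem:simulation}
Let $F,F'$ be $\omega$-saturated frames, with assignments $a,b$ of a finite nonempty set $J$ of nominals. For a point $v$ of either frame, let $t(v)$ be the set of safe-positive formulas over $J$ which are true at $v$. Suppose that $t(a(\nomj))\subseteq t(b(\nomj))$ for all $\nomj\in J$. Let $G$ be the subframe of $F$ generated by the points $a(\nomj)$, and put
\[
Z:=\{(v,u)\in G\times W' : t(v)\subseteq t(u)\}.
\]
As a relation between $G$ and $F'$, $Z$ satisfies $0$-back and all forth conditions. Its domain is $G$, and $Z[a(\nomj)]=\{b(\nomj)\}$ for $\nomj\in J$.
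\end{lemma}
\begin{proof}
The last claim holds because $\nomj\in t(a(\nomj))$. Each $t(v)$ contains $\top$ and is closed under $\wedge$. Its complement among the safe-positive formulas contains $\bot$ and is closed under $\vee$. All the types realized below have finitely many parameters.

\emph{$0$-forth.} Let $R_f(v_0,\dots,v_n)$ and $v_0Zu$. For all choices of $\gamma_l\in t(v_l)$, the formula $\dia f(\gamma_1,\dots,\gamma_n)$ is true at $v_0$, hence at $u$. By saturation of $F'$, there is $(u_1,\dots,u_n)\in R'_f[u]$ with $t(v_l)\subseteq t(u_l)$ for all $l$. It follows that the domain of $Z$ is all of $G$.

\emph{$0$-back.} Let $R'_f(u_0,\dots,u_n)$ and $vZu_0$. For all choices of safe-positive $\gamma_l\notin t(u_l)$, the formula $[f](\gamma_1,\dots,\gamma_n)$ is false at $u_0$, hence at $v$. By saturation of $F$, there is $(v_1,\dots,v_n)\in R_f[v]$ such that $v_l$ refutes all safe-positive formulas outside $t(u_l)$. Each $v_l$ lies in $G$, so $v_lZu_l$.

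\emph{$k$-forth for $k\geq1$.} Every point of $G$ satisfies a safe term. Indeed, $a(\nomj)$ satisfies $\nomj$, and if the source of a tuple satisfies $\sigma$, then its entry in place $l$ satisfies $\dia{f^l}(\top,\dots,\sigma\wedge\top,\dots,\top)$. Now let $R_f(v_0,\dots,v_n)$ hold in $G$, let $v_kZu$, and fix a safe term $\sigma$ true at $v_0$. For all choices of $\gamma_l\in t(v_l)$ with $l\neq k$, the safe term
\[
\dia{f^k}(\gamma_1,\dots,\gamma_{k-1},\ \sigma\wedge\gamma_0,\ \gamma_{k+1},\dots,\gamma_n)
\]
is true at $v_k$, hence at $u$. Saturation of $F'$ gives the required tuple.
\end{proof}

We obtain the missing back conditions by giving points new predecessors, which an invariant property cannot detect. There is one difficulty. A point $v$ may be related to several points, and a predecessor added for the sake of one of them must be matched at all the others. So $F'$ must have enough predecessors in advance.

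\begin{definition}
Let $\overline s$ be an $n_f$-tuple of points of a frame. A point $u'$ is an \emph{$(f,\overline s)$-extension} of a point $u$ if $R_f[u']=R_f[u]\cup\{\overline s\}$ and $R_g[u']=R_g[u]$ for $g\neq f$. The frame is \emph{rich} if every point has an $(f,\overline s)$-extension for all $f$ and $\overline s$.
\end{definition}

Richness is a first order property. Every frame is a generated subframe of a rich one: add a new point for each required extension, and repeat $\omega$ times.

\begin{lemma}\label{lem:completion}
Let $F'$ be rich, and let $Z_0$ be a relation between $F_0$ and $F'$ with domain $W_0$ which satisfies $0$-back and all forth conditions. Suppose that for each $u\in W'$ there is $\widehat u\in W_0$ with $Z_0[\widehat u]=\{u\}$. Then $F_0$ is a generated subframe of a frame $F_\omega$ which has a full bisimulation $Z_\omega$ with $F'$, such that $Z_\omega[v]=Z_0[v]$ for $v\in W_0$.
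\end{lemma}
\begin{proof}
We extend $(F_0,Z_0)$ to $(F_1,Z_1)$. For each $f$, each tuple $(u_0,\dots,u_n)\in R'_f$, each $1\leq k\leq n$ and each $v$ with $vZ_0u_k$, add a new point $y$. Make it the source of the following tuples:
\begin{enumerate}
\item[(a)] $(y,\widehat s_1,\dots,\widehat s_m)\in R_g$, for every $g$ and every $(s_1,\dots,s_m)\in R'_g[u_0]$;
\item[(b)] $(y,\widehat u_1,\dots,v,\dots,\widehat u_n)\in R_f$, with $v$ in place $k$.
\end{enumerate}
For $z\in Z_0[v]$, let $\overline u(z)$ be $(u_1,\dots,u_n)$ with $z$ in place $k$. Let $Z_1[y]$ consist of all $(f,\overline u(z))$-extensions of $u_0$, for all $z\in Z_0[v]$. Taking $z=u_k$ shows that $yZ_1u_0$. Old points keep their images, and are the source of no new tuple. So $F_0$ is a generated subframe of $F_1$, and it remains to check the new pairs and the new tuples.

Let $y'$ be an $(f,\overline u(z))$-extension of $u_0$, with $z\in Z_0[v]$. The tuples (a) match the tuples which $y'$ inherits from $u_0$, and the tuple (b) matches $(y',\overline u(z))$. This accounts for all tuples with source $y$ or $y'$, so $0$-forth and $0$-back hold at $(y,y')$.

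Next consider $l$-forth for $l\geq1$. In a tuple (a), the entry $\widehat s_l$ is related only to $s_l$, and $(u_0,s_1,\dots,s_m)$ is a match. In the tuple (b) with $l\neq k$, the entry $\widehat u_l$ is related only to $u_l$, and $(u_0,\dots,u_n)$ is a match. For $l=k$, let $vZ_0z$. By richness, $u_0$ has an $(f,\overline u(z))$-extension $y'$, and $(y',\overline u(z))$ is a match.

Thus $(F_1,Z_1)$ again satisfies the hypotheses. Moreover, the tuples (b) witness $k$-back, for $k\geq1$, at all pairs of $Z_0$. Iterate, and let $(F_\omega,Z_\omega)$ be the union. The image of a point never changes after its creation, so each instance of a forth or back condition is met at a finite stage. The points $\widehat u$ show that the range of $Z_\omega$ is $W'$.
\end{proof}

\begin{theorem}\label{thm:main}
The following are equivalent for a first order formula $\pi(x)$.
\begin{enumerate}
\item $\pi$ is a local correspondent of an inductive $\lang$-formula.
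\item $\pi$ is invariant, and $\neg\pi(x)$ is equivalent to $S_1(x)\vee\dots\vee S_m(x)$ for some reflective pure systems $S_1,\dots,S_m$.
\end{enumerate}
When they hold, such an inductive formula can be computed from $\pi$.
\end{theorem}
\begin{proof}
That (1) implies (2) follows from Lemma~\ref{lem:indreducible} and Proposition~\ref{prop:invariant}. Assume (2), and call a safe system $C$ \emph{good} if $C(x)$ implies $\neg\pi(x)$ in all frames.

\medskip\noindent\emph{Claim. If $F'\models\neg\pi(w')$, then some good system has a solution at $w'$.}
\medskip

The formula $\pi$ and all the formulas $C(x)$ are first order and invariant. So we may pass to a rich frame of which $F'$ is a generated subframe, and then to an $\omega$-saturated elementary extension. Hence assume that $F'$ is rich and $\omega$-saturated.

Some $S=(\Gamma,\Sigma)$ among $S_1,\dots,S_m$ has a solution $b$ at $w'$. Let $\Gamma_0$ be the trunk of $\Gamma$, with set of nominals $J$. For $\nomj\in J$, let $N_\nomj$ be the set of safe-positive formulas over $J$ which are false at $b(\nomj)$. Each choice of formulas $\gamma_\nomj\in N_\nomj$ gives a safe system with diagram $\Gamma_0$, and the restriction of $b$ solves it at $w'$. Suppose that none of these systems is good.

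The sets $N_\nomj$ are closed under finite disjunctions. So by compactness there are a frame $F$ and an assignment $a$ of $J$ such that $a$ satisfies $\Gamma_0$, each $a(\nomj)$ refutes all of $N_\nomj$, and
\begin{equation}\label{eq:pi}
F\models\pi(a(\nomi)).
\end{equation}
We may take $F$ to be $\omega$-saturated. Lemma~\ref{lem:simulation} now gives a generated subframe $G$ of $F$ and a relation $Z$ between $G$ and $F'$.

Form the disjoint union of $G$ and a copy $\{\widehat u: u\in W'\}$ of $F'$. Extend $a$ to the nominals of $\Gamma$ outside $J$ by $a(\nomj):=\widehat{b(\nomj)}$. For each link $R_f(\nomj_0,\dots,\nomj_n)$ of $\Gamma$ outside $\Gamma_0$, add the tuple $(a(\nomj_0),\dots,a(\nomj_n))$ to $R_f$. Call the resulting frame $F_0$. In it, $a$ satisfies $\Gamma$. The added tuples have their sources in the copy, so $G$ is a generated subframe of $F_0$.

Put $Z_0:=Z\cup\{(\widehat u,u):u\in W'\}$. Then $Z_0[a(\nomj)]=\{b(\nomj)\}$ for every nominal of $\Gamma$. The relation $Z_0$ has domain $W_0$ and satisfies $0$-back. The forth conditions hold for the tuples of $G$ by Lemma~\ref{lem:simulation}, and trivially for those of the copy. They hold for the added tuples because $b$ satisfies $\Gamma$.

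Take $F_\omega$ and $Z_\omega$ from Lemma~\ref{lem:completion}. By Lemma~\ref{lem:transfer}, $a$ is a solution of $S$ in $F_\omega$. Hence $F_\omega\models\neg\pi(a(\nomi))$. But $G$ contains $a(\nomi)$ and is a generated subframe of both $F_\omega$ and $F$. As $\pi$ is invariant, this contradicts \eqref{eq:pi}, and the claim is proved.

\medskip
By the claim and compactness, $\neg\pi(x)$ is equivalent to $C_1(x)\vee\dots\vee C_r(x)$ for some safe systems $C_1,\dots,C_r$. Apply Proposition~\ref{prop:extraction} to them, with disjoint sets of variables. Then $\neg(\delta_{C_1}\vee\dots\vee\delta_{C_r})$ is inductive and has local correspondent $\pi$; for $r=0$ the disjunction is $\neg\top$. To find the $C_l$, enumerate finite lists of safe systems together with first order proofs, until the equivalence is proved.
\end{proof}

\begin{corollary}\label{cor:reducible}
Every reducible $\lang$-formula is locally equivalent to an inductive $\lang$-formula.
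\end{corollary}
\begin{proof}
The local correspondent given by Proposition~\ref{prop:invariant} is invariant, because it corresponds to an $\lang$-formula. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Instantiation to SQEMA and to tense logic}
\label{sec:instances}

\subsection{SQEMA}

\begin{theorem}\label{thm:sqema}
If SQEMA succeeds on $\varphi\in\lang$, then $\varphi$ is locally equivalent to an inductive $\lang$-formula $\chi$, which can be computed from $\varphi$. Moreover, $\varphi$ and $\chi$ axiomatize the same normal modal logic.
\end{theorem}
\begin{proof}
Throughout a run, nominals occur only negatively in all equations other than link equations. This holds initially, and is clearly preserved by every rule except the Ackermann rule. There, nominals are positive in the formulas $\alpha_l$, and these are substituted into negative positions.

Record the link equations in the diagram. The run then becomes a reduction in the sense of Definition~\ref{def:calculus}, as follows. The preprocessing consists of rewriting and Splitting. Boolean and residuation rules are rewritings. The diamond rule is Naming, whose side condition we have just verified, followed by a rewriting which drops the now redundant premise. The rules of the fourth kind are instances of Elimination, and polarity switching is an instance of Substitution. So $\chi$ exists by Corollary~\ref{cor:reducible}, and Theorem~\ref{thm:main} computes it from the output of the run.

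For the last claim we use two published results: formulas on which SQEMA succeeds are canonical \cite{I,II}, and so are inductive formulas \cite{GV}. Hence both logics are complete with respect to their frames, and they have the same frames.
\end{proof}

Conversely, SQEMA succeeds on conjunctions of inductive formulas \cite{I,II}. So the conditions it computes are, up to equivalence, exactly the local correspondents of inductive formulas.

\begin{remark}
The proof of local equivalence is unchanged if one adds reversible substitutions, as in \cite{III}, or any simplifications which keep nominals negative. After the last use of the diamond rule, sound rewritings and eliminations need not even respect polarity.
\end{remark}

\subsection{Tense logic}

Every inductive formula is equivalent to a Sahlqvist formula of the language with residuals \cite{GV,PP}. The next theorem is a converse. It applies in particular to Sahlqvist formulas of tense logic, with or without the global modality.

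\begin{theorem}\label{thm:tense}
The following are equivalent for an inductive $\lang^*$-formula $\psi$.
\begin{enumerate}
\item $\psi$ is locally equivalent to an inductive $\lang$-formula.
\item $\psi$ is locally equivalent to some $\lang$-formula.
\item Validity of $\psi$ at a point is invariant.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (2) implies (3). Given (3), Lemma~\ref{lem:indreducible} and Proposition~\ref{prop:invariant} provide a local correspondent of $\psi$ which satisfies condition (2) of Theorem~\ref{thm:main}.
\end{proof}

\section{More examples}
\label{sec:examples}

The examples of this section mark the limits of the results. The first two use a consequence of Lemma~\ref{lem:indreducible}, Proposition~\ref{prop:invariant} and Lemma~\ref{lem:transfer}:
\begin{itemize}
\item[$(*)$] Let $F'$ be a substructure of $F$, and let $Z$ be a full bisimulation between $F$ and $F'$ with $Z[v]=\{v\}$ for all $v\in W'$. If an inductive $\lang^*$-formula is valid in $F$ at a point of $F'$, then it is valid in $F'$ at that point.
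\end{itemize}

\begin{example}[A pure output is not enough]
In the basic modal language, put
\[
\delta_1:=\bigwedge_{l=1}^{3}\Diamond\Big(p_l\wedge\Box\neg p_l\wedge\bigwedge_{m\neq l}\neg p_m\Big),\qquad
\delta_2:=\Box\big((q\wedge\Box\neg q)\vee(r\wedge\Box\neg r)\big),
\]
and $\varphi:=\neg(\delta_1\vee\delta_2)$. The formula $\neg\delta_2$ is a form of one of Hughes' axioms \cite{Hughes}. Now $\delta_1$ is satisfiable at $x$ iff $x$ has three irreflexive successors. The formula $\delta_2$ is unsatisfiable at $x$ if $x$ has a reflexive successor, and satisfiable if $x$ has at most two successors, all irreflexive. So $\varphi$ fails at $x$ in exactly three cases: $x$ has no successor; it has three irreflexive successors; or it has irreflexive successors $\nomj_1,\nomj_2$ and satisfies $\Box(\nomj_1\vee\nomj_2)$. Each case is described by a pure system.

Let $F'$ have points $x,y,z$, with $R[x]=\{y,z\}$, $R[y]=\{z\}$ and $R[z]=\{y\}$. Obtain $F$ by adding a point $u$ with $xRu$ and $uRu$. The identity on $F'$ together with $(u,y)$ and $(u,z)$ is a full bisimulation. The formula $\varphi$ is valid at $x$ in $F$ but not in $F'$. By $(*)$, it is not locally equivalent to an inductive formula. So reflectivity cannot be dropped from Theorem~\ref{thm:main}, and Theorem~\ref{thm:sqema} does not follow merely from SQEMA having correct pure outputs.
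\end{example}

\begin{example}[Ackermann's lemma in first order logic goes further]
With four unary modalities, let $\varphi:=\neg(\delta_1\vee\delta_2)$, where
\[
\delta_1:=\Diamond_0(\Diamond_1p\wedge\Box_2\neg p\wedge\Diamond_2r\wedge\Box_1\neg r),\qquad
\delta_2:=\Box_0(\Box_1q\vee\Box_2q)\wedge\Box_3\Diamond_3\neg q .
\]
Let $\Lambda(x)$ say that $R_1[y]$ and $R_2[y]$ are comparable under inclusion for each $y\in R_0[x]$. Eliminating $p$ and $r$ turns $\delta_1$ into $\neg\Lambda(x)$, so in the second disjunct we may assume $\Lambda(x)$. Then $\Box_0(\Box_1q\vee\Box_2q)$ says that $q$ contains
\[
T[x]:=\bigcup_{y\in R_0[x]}\big(R_1[y]\cap R_2[y]\big),
\]
and Ackermann's lemma eliminates $q$. Thus $\varphi$ is valid at $x$ iff $\Lambda(x)$ holds and $R_3[u]\subseteq T[x]$ for some $u\in R_3[x]$.

Let $F'$ be given by $R_0[x]=\{y_1,y_2\}$, $R_3[x]=\{u\}$, $R_1[y_2]=R_2[y_1]=\{z_1\}$ and $R_1[y_1]=R_2[y_2]=R_3[u]=\{z_1,z_2\}$. Obtain $F$ by adding $y^*,u^*,z^*$, with $xR_0y^*$, $xR_3u^*$ and $R_1[y^*]=R_2[y^*]=R_3[u^*]=\{z^*\}$. The identity on $F'$ together with $(u^*,u)$ and all pairs $(y^*,y_l)$ and $(z^*,z_l)$ is a full bisimulation. Again $\varphi$ is valid at $x$ in $F$ but not in $F'$, so it has no inductive local equivalent. It is therefore essential that the results of Elimination be written in $\lang^+$.
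\end{example}

\begin{example}[Theorem~\ref{thm:tense} has no global analogue]
Take unary modalities $\Diamond,\Diamond_1,\Diamond_2$, and let $\Db$ be the converse of $\Diamond$. Let $K$ be the class of frames defined by the Sahlqvist formulas
\[
p\to\Box\Box_1\Diamond_2p,\qquad p\to\Diamond_1\Box_2\Diamond p,\qquad \neg\bigwedge_{l=1}^{3}\Db\Big(p_l\wedge\bigwedge_{m\neq l}\neg p_m\Big).
\]
The first two say that, for every $y$, all sets $R_2[u]$ with $u\in R_1[y]$ contain $R^{-1}[y]$, and one of them equals it. They make $\Db$ equivalent to $\Box_1\Diamond_2$, so $K$ is defined by an $\lang$-formula. The third says that no point has three $R$-predecessors.

Below, $l$ and $m$ range over $\{1,2,3\}$. Let $F'$ have points $y,u,e,z_l$, with $z_lRy$, $yR_1u$, $uR_2z_l$, and $vR_1e$ for all $v\neq y$. Let $F$ have points $u,e,y_l,z_l,u_l^*,z_l^*$, with
\[
z_lRy_l,\quad z_l^*Ry_l,\quad R_1[y_l]=\{u,u_l^*\},\quad R_2[u_l^*]=\{z_l,z_l^*\},\quad R_2[u]=\textstyle\bigcup_l\{z_l,z_l^*\},
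\]
and $vR_1e$ for all $v$ other than the $y_l$. Then $F\in K$ and $F'\notin K$. The pairs $(y_l,y)$, $(u,u)$, $(u_l^*,u)$, $(e,e)$, $(z_l,z_l)$ and $(z_l^*,z_m)$ form a full bisimulation.

Each unstarred point of $F$ has a single image, and these images exhaust $F'$. Every edge leaving the image of an unstarred point lifts to an edge from that point to an unstarred point. So every assignment satisfying a tree in $F'$ lifts to $F$ as Lemma~\ref{lem:transfer} requires. By Lemma~\ref{lem:indreducible} and Proposition~\ref{prop:invariant}, every inductive $\lang$-formula valid in $F$ is valid in $F'$. Hence no set of inductive $\lang$-formulas defines $K$.
\end{example}

\begin{example}[Reducible formulas need not be canonical]
Consider van Benthem's formula $\Box\Diamond\top\to\Box(\Box(\Box p\to p)\to p)$. At any point $y$, the value $W\setminus\{y\}$ for $p$ satisfies $\Box(\Box p\to p)\wedge\neg p$. So one Elimination step reduces the formula to $\nomi\to\Box\Diamond\top\wedge\Diamond\top$, and it is locally equivalent to $\Box\Diamond\top\to\Box\bot$. The latter is not derivable from it \cite{vB}. Thus our calculus accepts strictly more formulas than SQEMA, and the last claim of Theorem~\ref{thm:sqema} does not extend to it.
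\end{example}

\section{Conclusions}
\label{sec:conclusions}

\paragraph{Contributions.}
SQEMA reaches exactly the local frame conditions, and exactly the logics, that inductive formulas reach. Stronger simplification and elimination methods can enlarge the set of inputs it accepts. They cannot enlarge the set of conditions it computes, as long as the outputs are pure and the polarity condition of Definition~\ref{def:calculus} is kept. In the classical setting, Theorem~\ref{thm:tense} also gives a semantic counterpart of crypto-inductiveness: the residuals can be removed from an inductive formula precisely when its local validity is invariant under generated subframes.

\paragraph{Future work.}
Our proofs concern Kripke frames and input formulas without nominals. We do not know whether Theorem~\ref{thm:main} has an analogue for distributive or general lattice expansions, where it would describe the scope of ALBA with unrestricted elimination. Lemma~\ref{lem:completion} adds predecessors freely, so versions relative to a class of frames, such as the transitive ones, would need another construction. Finally, the use of compactness gives no bound on the size of the inductive equivalent, and leaves open the corresponding question for calculi whose outputs contain fixed points.

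\end{document}
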